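\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb E}
\renewcommand\Pr{\mathbb P}
\newcommand\Var{\operatorname{Var}}
\newcommand\aut{\operatorname{aut}}
\newcommand\Gnp{\mathbb G_{n,p}}
\newcommand\xx{\mathbf x}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cG{\mathcal G}
\newcommand\Pg{\Psi_{\mathrm g}}
\newcommand\one{\mathbf 1}

\begin{document}
\title{Sharp thresholds for the concentration of extension counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For strictly balanced rooted graphs, \v Sileikis and Warnke determined up to a constant factor when all extension counts in~$\Gnp$ lie within a factor $1\pm\eps$ of their mean~$\mu$. We determine this threshold asymptotically, and for every rooted graph. In their grounded case it is given by $\mu((1+\eps)\log(1+\eps)-\eps)=r'\log n$, where $r'$ is the number of non-isolated roots. In general, the largest deviation from the mean is asymptotically the value of an explicit finite-dimensional optimization problem, up to a Gaussian shift that is common to all roots.
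\end{abstract}

\section{Introduction}
The degree of a vertex, the number of cliques through a vertex, and the number of paths of a given length between two vertices are all \emph{extension counts}. Arguments about the binomial random graph~$\Gnp$, beginning with the zero-one laws of Shelah and Spencer~\cite{SS}, often need such a count to be close to its mean for all choices of the root vertices at once.

Spencer~\cite{Sp2} gave sufficient conditions for this. \v Sileikis and Warnke~\cite{SW} showed that for strictly balanced grounded rooted graphs his condition has the right order of magnitude. They asked for the correct condition for an arbitrary rooted graph, and for the asymptotics of the largest count~\cite[Problems~1 and~2]{SW}. In this paper we locate the concentration threshold asymptotically, constant included, for every rooted graph (see Theorem~\ref{thm:main} and Corollary~\ref{cor:thr} below).

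\subsection{The strictly balanced case}
A \emph{rooted graph} $(G,H)$ consists of a graph $H$ and a set $R=V(G)$ of $r\ge1$ root vertices. We take $R$ to be independent and assume that $H$ has an edge. Put $W=V(H)\setminus R$ and $v=|W|$. A \emph{root} is a tuple $\xx=(x_i)_{i\in R}$ of distinct vertices of~$\Gnp$, and $X_\xx$ is the number of copies of $H$ in which each $i\in R$ is mapped to~$x_i$. Write
\[
\mu=\E X_\xx,\qquad \sigma^2=\Var X_\xx,\qquad \Delta=\max_\xx|X_\xx-\mu|,\qquad L=\log n .
\]
For $U\subseteq W$ let $e(U)$ be the number of edges of $H[R\cup U]$, and set
\[
m=\max_{U\ne\emptyset}\frac{e(U)}{|U|},\qquad \lambda=np^m,\qquad \Phi=\min_{U:\,e(U)>0}n^{|U|}p^{e(U)} .
\]
We call $U$ \emph{primal} if $e(U)=m|U|$ (so $\emptyset$ is primal), and \emph{grounded} if it sends an edge to~$R$. The rooted graph is \emph{strictly balanced} if $W$ is the only nonempty primal set, and \emph{grounded} if $W$ is grounded. When both hold, \cite[Theorem~1]{SW} provides $c,C,\alpha>0$ such that, for all $p$ and all $\eps\in[n^{-\alpha},1]$,
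\begin{equation}\label{eq:SW}
\Pr(\Delta<\eps\mu)\to0\ \text{ if }\eps^2\mu\le c\log n,\qquad \Pr(\Delta<\eps\mu)\to1\ \text{ if }\eps^2\mu\ge C\log n .
\end{equation}
Our first result closes the gap between $c$ and~$C$. Let $\varphi(h)=(1+h)\log(1+h)-h$.

\begin{theorem}[Strictly balanced case]\label{thm:sb}
Let $(G,H)$ be strictly balanced and grounded, with $r'$ non-isolated root vertices. There is $\alpha>0$ such that, for every fixed $\eta>0$, all $p=p(n)$ and all $\eps=\eps(n)\in[n^{-\alpha},1]$,
\[
\lim_{n\to\infty}\Pr(\Delta<\eps\mu)=\begin{cases}0&\text{if }\mu\varphi(\eps)\le(r'-\eta)\log n,\\ 1&\text{if }\mu\varphi(\eps)\ge(r'+\eta)\log n.\end{cases}
\]
\end{theorem}

\subsection{Main result: arbitrary rooted graphs}
The main theorem needs no balancedness and no lower bound on~$\eps$. It involves two quantities.

\smallskip\noindent\emph{The Gaussian value.} Define $\sigma_S\ge0$ for $S\subseteq R$ by requiring that, for each $T\subseteq R$, the sum $\sum_{S\subseteq T}\sigma_S^2$ is the variance of the conditional expectation of $X_\xx$ given all edges that avoid $\{x_i:i\notin T\}$. Put
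\begin{equation}\label{eq:Pg}
\Pg=\sqrt{2L}\,\max\Bigl\{\sum_{S\ne\emptyset}\sigma_Sy_S\;:\;\sum_{\emptyset\ne S\subseteq T}y_S^2\le|T|\text{ for all }T\subseteq R\Bigr\}.
\end{equation}

\noindent\emph{The template value.} Primal sets are closed under unions and intersections, because $e(\cdot)$ is supermodular. For a vertex in some primal set, consider the smallest primal set containing it. A \emph{block} $B$ is a class of vertices for which this set is the same. We denote the set by $A_B$, and put $A_B^-=A_B\setminus B$. The block is \emph{grounded} if $A_B$ is. Let $W_0$ be the union of the ungrounded blocks. A grounded block $B$ is \emph{exposed} over a primal set $J$ if $B\cap J=\emptyset$ and $A_B^-\subseteq J\cup W_0$.

Let $F$ be a graph with $R\subseteq V(F)$. An \emph{embedding} of $J$ is an injection $\psi$ of $R\cup J$ that fixes $R$ and maps edges to edges. If $\psi$ embeds $J$ into $F$ and $B$ is exposed over $J$, attach a new copy of $A_B\setminus J$ to $F$, with edges as prescribed by $H$ and~$\psi$. The result, up to isomorphisms that fix $F$ pointwise, is a \emph{site} $\tau=\tau(B,\psi)$. Let $\partial\tau$ be the set of vertices of $F$ adjacent to the new copy, let $\aut(\tau)$ count the automorphisms fixing $F$ pointwise, and put $\nu_\tau=\lambda^{|A_B\setminus J|}/\aut(\tau)$.

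For a vertex set $T$ in any graph, let $\delta(T)$ be $|T|$ minus $1/m$ times the number of edges inside~$T$. A \emph{template} consists of $F$ and numbers $h_\tau\ge0$, one for each site, such that
\begin{equation}\label{eq:feas}
\sum_{\tau:\,\partial\tau\subseteq T}\nu_\tau\varphi(h_\tau)\le\delta(T)L\qquad\text{for all }T\subseteq V(F).
\end{equation}
Its \emph{value} is
\begin{equation}\label{eq:val}
V(F,h)=\sum_{J\text{ primal}}\lambda^{-|J|}\sum_{\psi:\,J\to F}\Bigl(\prod_{B\text{ exposed over }J}\bigl(1+h_{\tau(B,\psi)}\bigr)-1\Bigr).
\end{equation}
Let $\Psi_K$ be $\mu$ times the largest value of a template with at most $K$ vertices.

A template is a recipe for a root with too many extensions. The root lies in a copy of $F$, and the number of attachments of each kind $\tau$ exceeds its mean by the factor $1+h_\tau$. Condition~\eqref{eq:feas} says that no part of this configuration has a polynomially small first moment, and \eqref{eq:val} is the relative gain.

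\begin{theorem}[Main result]\label{thm:main}
For every rooted graph $(G,H)$ there is a constant $C_0$ such that the following holds whenever $1-p=\Omega(1)$ and $\Phi\ge(\log n)^{\Omega(1)}$. Put $\Psi=\Pg$ if $\Phi\ge(\log n)^{C_0}$, and $\Psi=\Psi_K$ otherwise, where $K\to\infty$ sufficiently slowly. Then, for some asymptotically standard normal random variable~$\xi$,
\begin{align}
\max_\xx X_\xx-\mu&=\Psi+\sigma_\emptyset\xi+o_p(\Psi+\sigma),\label{eq:max}\\
\Delta&=\max\{\Psi+\sigma_\emptyset\xi,\ \Pg-\sigma_\emptyset\xi\}+o_p(\Psi+\sigma).\label{eq:Delta}
\end{align}
\end{theorem}

Here $o_p(a_n)$ denotes a variable whose ratio to $a_n$ tends to $0$ in probability. As usual, \emph{whp} means with probability tending to~$1$.

\begin{corollary}[The concentration threshold]\label{cor:thr}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold for all $\eps=\eps(n)>0$.
\begin{enumerate}
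\item[(i)] If $\sigma_\emptyset=o(\Psi)$, then for every fixed $\eta>0$,
\[
\lim_{n\to\infty}\Pr(\Delta<\eps\mu)=\begin{cases}0&\text{if }\eps\mu\le(1-\eta)\Psi,\\ 1&\text{if }\eps\mu\ge(1+\eta)\Psi.\end{cases}
\]
\item[(ii)] If $\sigma_\emptyset=\Omega(\Psi)$, then $\Pr(\Delta<\eps\mu)=\Pr(\Pg-\eps\mu<\sigma_\emptyset Z<\eps\mu-\Psi)+o(1)$, where $Z$ is standard normal.
\end{enumerate}
Moreover, suppose that a grounded primal set exists, and let $b$ be the least size of one. If $\lambda^b\le\sqrt{\log n}$, then whp some root has no extension, so $\Pr(\Delta<\eps\mu)\to0$ for all $\eps\le1$.
\end{corollary}

For rooted graphs with a grounded primal set, the corollary thus covers every $\eps\le1$ and every $p$ bounded away from~$1$. For the others, the range $\Phi\le(\log n)^{o(1)}$ is already treated in~\cite[Theorem~3]{SW}, where the transition is shown to occur at $\eps^2\Phi\asymp1$.

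\subsection{Discussion: an example and earlier work}
Templates are really needed. Let $H$ be a $K_4$ rooted at one vertex, with two further vertices joined to both ends of an edge that avoids the root. For this graph, \cite{SW} shows that concentration can fail when $np^2\ll(\log n)^{0.39}$ although $\eps^2\Phi\gg\log n$. Theorem~\ref{thm:main} finds the transition.

\begin{proposition}\label{prop:ex}
For this rooted graph, if $(np^2)^5\sim a(\log n/\log\log n)^2$ with $a>0$ fixed, then $\Delta/\mu\to50/(9a)$ in probability.
\end{proposition}

Asymptotics of the largest extension count have been obtained for common neighbourhoods~\cite{RZ}, cliques~\cite{IRZZ}, symmetric extensions with constant~$p$~\cite{VZ}, and trees~\cite{AGSW}. Several of these papers also give limit distributions. The optimization in \eqref{eq:Pg} is that of the nonhierarchical generalized random energy model of Bolthausen and Kistler~\cite{BK}.

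Our proofs borrow several ideas. From~\cite{SW} we take the use of central moments (going back to Ruci\'nski~\cite{Ru}), the reduction to the largest primal set, and the plan of a second moment argument supported by the Harris and Janson inequalities. Closures and the function $\delta$ come from~\cite{SS,Sp1,BS}. Large deviations of extension counts caused by a few large neighbourhoods appear in~\cite{SW,AGSW}. Isolating a core that explains an upper tail is in the spirit of~\cite{HMS}, and the use of Finner's inequality~\cite{Fi} for upper tails follows~\cite{LZ}.

\subsection{Organization of the paper}
Section~\ref{s:pre} contains moment estimates. We prove Theorem~\ref{thm:main} for $\Phi\ge L^{C_0}$ in Section~\ref{s:gauss}, and for smaller~$\Phi$, which is the main case, in Section~\ref{s:log}. The other results are deduced in Section~\ref{s:further}.

\section{Preliminaries}\label{s:pre}
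The constants $c,C>0$ may change from line to line. They depend on $H$ and on the constants in the hypotheses on~$p$. We pass to subsequences freely. For $h,\gamma\ge0$ we have $\varphi(h)\le h^2/2$ and
\begin{equation}\label{eq:phi}
\min(\gamma,\gamma^2)\varphi(h)\le\varphi(\gamma h)\le\max(\gamma,\gamma^2)\varphi(h).
\end{equation}
A Poisson variable $k$ of mean $\nu$ satisfies, for $u,h\ge0$,
\begin{equation}\label{eq:ch}
\E e^{\pm u(k-\nu)}\le e^{\nu(e^u-1-u)},\qquad \Pr(|k-\nu|\ge h\nu)\le2e^{-\nu\varphi(h)}.
\end{equation}

Let $\zeta_f=\one_{\{f\in\Gnp\}}-p$. For a nonempty $E\subseteq E(H)$, let $W_E$ and $S_E$ be the sets of non-root and root vertices that it covers, and put $\mu_E=n^{|W_E|}p^{|E|}\ge\Phi$. Writing each edge indicator as $p+\zeta_f$ gives
\begin{equation}\label{eq:exp}
\frac{X_\xx}{\mu}-1=\sum_EZ_E(\xx),\qquad Z_E(\xx)=\frac1{(n-r)_{|W_E|}\,p^{|E|}}\sum_\psi\prod_{f\in E}\zeta_{\psi(f)},
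\end{equation}
where $\psi$ runs over the injections $W_E\to[n]\setminus\xx$, extended by $\psi(i)=x_i$. The covariance of $Z_E$ and $Z_{E'}$ is nonnegative, and it vanishes unless $S_E=S_{E'}$. Also $\Var Z_E\asymp1/\mu_E$. Hence $\sigma_S=\mu\|\sum_{S_E=S}Z_E\|_2$ and $\sigma\asymp\mu\Phi^{-1/2}$.

Consider a product of $k$ sums of the form in \eqref{eq:exp}, with edge sets $E_1,\dots,E_k$ and with all root vertices in a fixed set $R_0$ of size at most~$2r$. We allow $\psi_i$ to be any injection of $W_{E_i}$ that avoids the images of $S_{E_i}$. The \emph{pattern} of $(\psi_1,\dots,\psi_k)$ records which images coincide with each other or with vertices of~$R_0$. There are at most $(Ck)^{vk}$ patterns. Call $i$ \emph{irregular} if some vertex of $\psi_i(W_{E_i})$ lies in $R_0$, or lies both in an earlier and in a later copy.

\begin{lemma}\label{lem:pat}
If $\Phi\ge1$, a pattern with $u$ irregular indices contributes at most $C^k\Phi^{-u/4}\prod_i\mu_{E_i}^{-1/2}$ in absolute value to the expectation of the product.
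\end{lemma}
\begin{proof}
The contribution vanishes unless every edge is used at least twice. In that case it is at most $C^kn^ap^e/\prod_i\mu_{E_i}$, where the copies use $e$ edges and $a$ vertices outside~$R_0$. For a set $P$ of vertices and edges, let $\mu_P$ be the product of a factor $n$ for each vertex and $p$ for each edge. Let $P_i\subseteq W_{E_i}\cup E_i$ consist of the vertices mapped into $R_0$, and of the vertices and edges whose images occur in an earlier copy. Define $P_i'$ in the same way with later copies. Then
\[
n^ap^e=\prod_i\mu_{E_i}/\mu_{P_i}=\prod_i\mu_{E_i}/\mu_{P_i'} .
\]
Since $P_i\cup P_i'=W_{E_i}\cup E_i$, we have $\mu_{P_i}\mu_{P_i'}=\mu_{E_i}\mu_{P_i\cap P_i'}$, and so $(n^ap^e)^2=\prod_i\mu_{E_i}/\mu_{P_i\cap P_i'}$. The set $P_i\cap P_i'$ contains the non-root ends of its edges. It is nonempty exactly when $i$ is irregular, and then $\mu_{P_i\cap P_i'}\ge\min(\Phi,n)\ge\Phi^{1/2}$.
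\end{proof}

Markov's inequality for an even moment of order $k\asymp L$ now shows that whp
\begin{equation}\label{eq:crude}
|Z_E(\xx)|\le CL^v\mu_E^{-1/2}\qquad\text{for all $E$ and }\xx .
\end{equation}
Call $E$ \emph{connected} if its edges inside $W_E$ connect~$W_E$. Otherwise $\mu_E\ge\Phi^2$. Let $\tilde Z_S(\xx)$ be the sum of the $Z_E(\xx)$ over connected $E$ with $S_E=S$, modified so that $\psi$ need only avoid $(x_i)_{i\in S}$. It thus depends on $\xx$ only through $(x_i)_{i\in S}$. In a moment of the added terms every index is irregular. Hence $\|\tilde Z_S\|_2=\sigma_S/\mu+O(\Phi^{-3/4})$, and whp
\begin{equation}\label{eq:lin}
X_\xx/\mu-1=\sum_S\tilde Z_S(\xx)+O(L^v\Phi^{-3/4})\qquad\text{for all }\xx .
\end{equation}
Put $N_S(\xx)=\tilde Z_S(\xx)/\|\tilde Z_S\|_2$, omitting those $S$ for which the sum is empty. We take $\xi=N_\emptyset$. (If $S=\emptyset$ is omitted, then $\sigma_\emptyset=0$ and the choice of $\xi$ is irrelevant.)

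\begin{lemma}\label{lem:mgf}
Let $N=(N^1,\dots,N^d)$ consist of variables $N_S(\xx)$, with $\xx$ one of two fixed roots, for which the sets $\{x_i:i\in S\}$ are distinct. If $\Phi\to\infty$, each $N^j$ is asymptotically standard normal. If $\Phi\ge L^{C_0}$, then $\cG=\{\max_j|N^j|\le L\}$ fails with probability at most $e^{-cL^2}$, and
\[
\E\bigl[e^{\theta\cdot N}\one_\cG\bigr]\sim e^{|\theta|^2/2}\qquad\text{uniformly for }|\theta|=O(\sqrt L).
\]
\end{lemma}
\begin{proof}
Let $Y=\theta\cdot N/|\theta|$ and expand $\E Y^k$ for $k\le L^3$. Call two copies \emph{paired} if they have the same set of non-root vertices, and this set avoids $R_0$ and all other copies. A pair is independent of the other copies. It contributes only if its two edge sets agree, and then both copies come from the same $N^j$ and the contribution is positive. Summed over its choices, one pair gives $1-O(1/n)$. So for even $k$ the fully paired patterns give $(1+O(k^2/n))(k-1)!!$.

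Suppose that $u\ge1$ copies are unpaired. Call a vertex \emph{special} if it is a non-root vertex of some copy and lies in $R_0$ or in at least three copies. Every edge is used twice and every $E_i$ is connected. So an unpaired copy without a special vertex has all its non-root vertices in a single other copy, which must have a special vertex. Hence at least $u/(v+1)$ copies have a special vertex. A special vertex makes at least a third of the copies that use it as a non-root irregular, so at least $cu$ indices are irregular. By Lemma~\ref{lem:pat}, these patterns contribute at most $\binom ku(k-u-1)!!\,(Ck)^{vu}\Phi^{-cu}$. For $Z$ standard normal we conclude that
\[
|\E Y^k-\E Z^k|\le C\,\E|Z|^k\Bigl(k^2/n+\sum_{u\ge1}\bigl((Ck)^{v+1}\Phi^{-c}\bigr)^u\Bigr).
\]
For fixed $k$ this gives the first claim.

If $\Phi\ge L^{C_0}$ with $C_0$ large, the bound is at most $L^{-1}\E|Z|^k$ for all $k\le L^3$. A moment of order about $L^2/e$ then bounds $\Pr(\cG^c)$. Moreover $P(z)=\sum_{k\le L^2}z^k/k!$ satisfies $\E P(\theta\cdot N)\sim e^{|\theta|^2/2}$ and $\E P(\theta\cdot N)^2\le e^{O(L)}$. On $\cG$ we have $P(\theta\cdot N)=e^{\theta\cdot N}+o(1)$, and the contribution of $\cG^c$ is $o(1)$ by the Cauchy--Schwarz inequality.
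\end{proof}

\section{The Gaussian range (Theorem~\ref{thm:main})}\label{s:gauss}
Suppose that $\Phi\ge L^{C_0}$. The error in \eqref{eq:lin} is then $o(\sigma/\mu)$. So it suffices to show that the maximum of $\sum_{S\ne\emptyset}\sigma_SN_S(\xx)$ is $\Pg$, and its minimum is $-\Pg$, up to $o_p(\Pg+\sigma)$. In this section $S$ is always nonempty.

\subsection{The $0$-statement}
Let $y$ attain the maximum in \eqref{eq:Pg}. Fix $\eta>0$ and a sign, and put $\theta_S=\pm(1-\eta)y_S\sqrt{2L}$. Split $[n]$ into $r$ almost equal parts, and consider the roots with $x_i$ in the $i$-th part. Let $N(\xx)=(N_S(\xx))_S$ and
\[
w_\xx=e^{\theta\cdot N(\xx)-|\theta|^2/2}\,\one_{\{|N_S(\xx)-\theta_S|\le L^{1/4}\text{ for all }S\}} .
\]
Then $\E w_\xx\sim1$. Indeed, the part of the expectation in Lemma~\ref{lem:mgf} on which $\pm(N_S-\theta_S)>L^{1/4}$ is a fraction $O(e^{-L^{1/4}})$ of the total, as one sees by applying the lemma with $\theta_S\pm1$ in place of~$\theta_S$.

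Suppose that $\xx$ and $\xx'$ agree exactly on $T\subseteq R$. If $T=\emptyset$, Lemma~\ref{lem:mgf} gives $\E w_\xx w_{\xx'}\le1+o(1)$. Otherwise, the factors of $w_{\xx'}$ with $S\subseteq T$ have product at most $\exp(\sum_{S\subseteq T}\theta_S^2/2+o(L))$, and the lemma applies to the remaining factors. Thus $\E w_\xx w_{\xx'}\le n^{(1-\eta)|T|+o(1)}$. Such pairs form an $O(n^{-|T|})$ fraction of all pairs. By Chebyshev's inequality, whp some $w_\xx$ is positive, which gives the required root.

\subsection{The $1$-statement}
Fix $T\ne\emptyset$ and $\eta>0$. For a unit vector $a$, Lemma~\ref{lem:mgf} gives
\[
\Pr\Bigl(\sum_{S\subseteq T}a_SN_S(\xx)\ge\sqrt{2(|T|+\eta)L}\Bigr)=O(n^{-|T|-\eta}).
\]
Take a union bound over the choices of $(x_i)_{i\in T}$ and over a finite net of vectors~$a$. It follows that whp $\sum_{S\subseteq T}N_S(\xx)^2\le(2+o(1))|T|L$ for all $T$ and~$\xx$. Hence $|\sum_S\sigma_SN_S(\xx)|\le(1+o(1))\Pg$, as required.\qed

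\section{The polylogarithmic range (Theorem~\ref{thm:main})}\label{s:log}
Now suppose that $L^c\le\Phi\le L^{C_0}$. Since $n^{|U|}p^{e(U)}=n^{|U|-e(U)/m}\lambda^{e(U)/m}$, we have $\log\lambda\asymp\log L$. We shall show that, seen from a suitable bounded subgraph, the extensions form a cascade of independent Poisson variables. The two bounds are then proved in this cascade.

\subsection{Setup}
Let $W^*$ be the largest primal set. If we declare $R\cup W^*$ to be the roots, the resulting parameter $\Phi$ is at least~$n^c$. By \eqref{eq:exp} and \eqref{eq:crude}, whp every embedding of $W^*$ has $1+O(n^{-c})$ times the expected number of extensions to~$W$. All quantities below are polylogarithmic, so this error is harmless. We therefore write $W$ for $W^*$ and $v$ for its size. Let $Y_\xx$ count the embeddings of $W$ at~$\xx$, so that $X_\xx/\mu=(1+O(n^{-c}))Y_\xx/\lambda^v$.

Let $g\lambda^{|W_0|}$ be the number of labelled copies of $H[W_0]$ in~$\Gnp$. An edge set has $\mu_E\ge n^c$ unless it consists of all edges of $H[R\cup U]$ for a primal~$U$. Expanding $g$ as in \eqref{eq:exp}, we get
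\begin{equation}\label{eq:g}
g=1+\sigma_\emptyset\xi/\mu+o_p(\Phi^{-1/2}).
\end{equation}

Define $t(\nu)>0$ by $\nu\varphi(t(\nu))=L$. For $\nu\ge1$,
\begin{equation}\label{eq:t}
\max\Bigl\{\sqrt{2L/\nu},\ \frac{cL}{\nu\log L}\Bigr\}\le t(\nu)\le C\bigl(\sqrt{L/\nu}+L/\nu\bigr).
\end{equation}
For a primal $J$ and a nonempty set $\cB$ of blocks exposed over it, put
\[
\Theta(J,\cB)=\lambda^{-|J|}\prod_{B\in\cB}t\bigl(\lambda^{|A_B\setminus J|}\bigr).
\]
Let $\Theta$ be the largest of these numbers, or $0$ if there is no grounded block, and put $\Theta_*=\Theta+\Phi^{-1/2}$. If there is a grounded block, then $\Theta\ge t(\lambda^b)\ge\sqrt{L/\lambda^b}$, with $b$ as in Corollary~\ref{cor:thr}.

For fixed $K\ge|V(H)|$ we have
\begin{equation}\label{eq:order}
c\,\Theta\le\Psi_K/\mu=O(\Theta),\qquad\text{with $c$ independent of $K$.}
\end{equation}
The upper bound holds because \eqref{eq:feas} forces $h_\tau=O(t(\nu_\tau))$. For the lower bound take $F=H[R\cup J]$, and put $h_\tau=c\,t(\nu_\tau)$ on the sites of the identity embedding. A subset of $F$ with $\delta=0$ is an ungrounded primal set, so it contains no $\partial\tau$ of such a site. Hence \eqref{eq:feas} holds for small~$c$.

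Let $\cB_0$ be the set of blocks exposed over~$\emptyset$. Let $\tau(B)$ be their sites, and let $n_\tau$ count the blocks of $\cB_0$ with site~$\tau$. The grounded primal sets of size $b$ have the form $A_B$ with $B\in\cB_0$. Computing covariances in \eqref{eq:exp} gives $\sigma_S^2/\mu^2=\sum_{\partial\tau=S}n_\tau^2/\nu_\tau+O(\lambda^{-b-1})$ for $S\ne\emptyset$, with error $O(n^{-c})$ instead if $\cB_0$ is empty. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:quad}
\max\Bigl\{\sum_{B\in\cB_0}h_{\tau(B)}:\sum_{\partial\tau\subseteq T}\nu_\tau h_\tau^2/2\le|T|L\text{ for all }T\subseteq R\Bigr\}=\Pg/\mu+o(\Theta_*).
\end{equation}
A maximizer gives a template on the edgeless graph $F=R$. So $\Pg\le\Psi_K+o(\mu\Theta_*)$.

\begin{proposition}[$0$-statement]\label{prop:0}
Fix $K$ and $\eta>0$. Whp some root has $Y_\xx/\lambda^v-g\ge\Psi_K/\mu-\eta\Theta_*$. If $\Theta\to0$, then whp some root has $Y_\xx/\lambda^v-g\le-\Pg/\mu+\eta\Theta_*$.
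\end{proposition}

\begin{proposition}[$1$-statement]\label{prop:1}
For every $\eta>0$ there is $K$ such that whp all roots have $|Y_\xx/\lambda^v-g|\le\Psi_K/\mu+\eta\Theta_*$. If $\Theta\to0$, then whp all roots have $Y_\xx/\lambda^v-g\ge-\Pg/\mu-\eta\Theta_*$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} in this range]
By \eqref{eq:order}, $\mu\Theta_*\le C(\Psi_K+\sigma)$. So the propositions and \eqref{eq:g} give \eqref{eq:max} when $K\to\infty$ slowly. If $\sigma=o(\Psi)$, they show that both sides of \eqref{eq:Delta} are $(1+o_p(1))\Psi$. If $\Psi=O(\sigma)$, then $\Theta\to0$, so they also determine $\min_\xx X_\xx$, and \eqref{eq:Delta} follows.
\end{proof}

\subsection{Closed sets and Poisson cascades}
Order the blocks by inclusion of the sets~$A_B$. The primal sets are exactly the unions of down-sets. Equality in supermodularity shows that no edge joins incomparable blocks. Let $N(B)$ be the set of neighbours of $B$ in $R\cup A_B^-$. If $U$ is the smallest primal set containing $N(B)\setminus R$, then $U\cup B$ is primal, so $U=A_B^-$.

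The \emph{brick} of $B$ is the graph formed by the edges inside $B$ and between $B$ and~$N(B)$. We call $N(B)$ its \emph{base} and $B$ its \emph{body}. The bricks partition the edges. The brick of $B$ has $m|B|$ edges, and since no primal set splits a block,
\begin{equation}\label{eq:brick}
\text{more than $m|B'|$ edges of the brick meet $B'$, whenever $\emptyset\ne B'\subsetneq B$.}
\end{equation}

The function $\delta$ is submodular, and its values are multiples of a fixed number. Fix a large constant $s_0=s_0(H)$. A set $F\subseteq[n]$ is \emph{closed} if $\delta(F\cup S)\ge\delta(F)$ in $\Gnp$ whenever $|S|\le s_0$. A \emph{closure} of a set is obtained by repeatedly adding at most $s_0$ vertices that decrease~$\delta$, until it is closed.

A fixed graph $F$ has $n^{\delta(F)+o(1)}$ expected copies. Put $M=L^2\lambda^v$. For fixed $a\ge0$, a first moment computation shows that the following event $\cG_a$ has probability $1-o(n^{-a})$. No set of size below a given constant has $\delta<-a$, and no base carries $M$ copies of a brick with disjoint bodies. On $\cG_a$, with that constant large enough, the closure of a set of bounded size $j$ has at most $C(j+a)$ vertices.

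A \emph{slot} $s$ of a graph is a way of attaching a new copy of a brick along distinct old vertices, up to isomorphisms fixing the old vertices. Put $\nu_s=\lambda^{|B|}/\aut(s)$, where $\aut(s)$ counts the automorphisms of the brick that fix its base pointwise. The \emph{Poisson cascade} over a graph $F$ is built in $v$ rounds. In each round, every slot not yet considered independently receives a Poisson number $k_s$, of mean $\nu_s$, of disjoint new copies. These are its \emph{children}.

The \emph{ancestors} of a child are the children whose bodies meet its base, together with their ancestors. Its \emph{type} $\tau$ is the isomorphism class over $F$ of the graph formed by $F$, the child and its ancestors. Such isomorphisms respect the children, because these are the blocks of that graph when it is rooted at~$F$. Sites are types, and we define $\partial\tau$ and $\nu_\tau$ for all types as for sites. Write $s\in\tau$ if $s$ is a slot of the cascade whose children would have type~$\tau$, and put $\hat\nu_\tau=\sum_{s\in\tau}\nu_s$.

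For a closed set $F\subseteq[n]$, its \emph{cascade in $\Gnp$} is defined by the same recursion. Here the children of a slot are all copies of the brick on its base whose bodies avoid $F$ and the ancestors.

\begin{lemma}\label{lem:struct}
Let $F$ be closed. Distinct children have disjoint bodies. If $\psi$ embeds a primal set $U$ in $\Gnp$, with the root vertices adjacent to $U$ mapped into $F$, then $U\cap\psi^{-1}(F)$ is primal, and the brick of every other block of $U$ is mapped onto a child.
\end{lemma}
\begin{proof}
Call $S\supseteq F$ \emph{tight} if $\delta(S)=\delta(F)$. By the choice of $s_0$, all sets below have at most $s_0$ vertices outside~$F$. Suppose that a copy of a brick has its base in a tight set $S$, and its body $Q$ is not contained in~$S$. By \eqref{eq:brick} and closedness:
\begin{quote}
$(*)$\quad $Q$ is disjoint from $S$, the set $S\cup Q$ is tight, and the only edges of $S\cup Q$ that meet $Q$ are those of the brick.
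\end{quote}
In particular, $F$ together with one or two children and their ancestors is tight.

For disjointness we use induction on the sum of the rounds of two children, neither an ancestor of the other. Both bodies avoid the tight set $S$ formed by $F$ and the ancestors of the two. If the bodies meet, then by $(*)$ each contains the other. By $(*)$ again the edge sets agree, so the children are equal.

Next process the blocks of $U$ from the bottom up. Let $S$ be the union of $F$ and the images of the blocks before~$B$. It is tight. By $(*)$, either $\psi(B)$ avoids $S$, and is a child, or it lies in $S$, and hence in~$F$. In the latter case its base lies in $F$, because all edges of $S$ that meet $S\setminus F$ belong to images of earlier bricks.
\end{proof}

In any cascade, \emph{embeddings} will mean maps of the form just described. An embedding is \emph{fresh} if all its blocks are mapped to children. Applying the lemma to the closure of a root together with a base, we see that on $\cG_0$
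\begin{equation}\label{eq:rigid}
\text{at most $C$ embeddings of $A_B^-$ in $\Gnp$ have given values on $R\cup N(B)$.}
\end{equation}

\begin{lemma}[Transfer]\label{lem:transfer}
Place a fixed graph $F$ in $[n]$. Let $\cA$ be an isomorphism-invariant set of cascades over $F$ in which all $k_s\le M$. The probability that $F$ is a closed induced subgraph of $\Gnp$ with cascade in $\cA$ is $(1+o(1))p^{e(F)}$ times the probability that the Poisson cascade lies in~$\cA$, uniformly in~$\cA$.
\end{lemma}
\begin{proof}
Fix a possible cascade $\Gamma$ placed in~$[n]$. It has $L^{O(1)}$ vertices. Let $\mathcal S$ be the family of copies of bricks in $K_n$ that fill one of the slots considered in building $\Gamma$ and have their body outside~$\Gamma$. The expected number present is $\sum_s\nu_s+o(1)$. By \eqref{eq:brick}, the expected number of present pairs that share an edge is $O(n^{-c})$. The inequalities of Janson and Harris~\cite[Section~2.2]{JLR} therefore show that no member of $\mathcal S$ is present with probability $(1+o(1))\exp(-\sum_s\nu_s)$. This event is independent of the presence of~$\Gamma$, and both are necessary for the cascade to be~$\Gamma$.

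Conversely, given that $\Gamma$ is present, consider the following decreasing event. There is no further edge inside $V(\Gamma)$, and no set $S$ of at most $s_0$ other vertices meets more than $m|S|$ edges of $S\cup V(\Gamma)$. It holds whp by a first moment bound. It makes $F$ closed and induced, and together with the absence of $\mathcal S$ it makes $\Gamma$ the cascade of~$F$. By Harris' inequality, the probability of all this is $(1+o(1))p^{e(\Gamma)}\exp(-\sum_s\nu_s)$.

Finally, order and label the children of each slot at random. An outcome $(k_s)$ has $(1+o(1))n^{|V(\Gamma)\setminus V(F)|}$ placements, and each arises from its subgraph with probability $\prod_s(k_s!\aut(s)^{k_s})^{-1}$. Multiplying gives $(1+o(1))p^{e(F)}\prod_se^{-\nu_s}\nu_s^{k_s}/k_s!$.
\end{proof}

Consequently, a property that fails for the Poisson cascade over $F$ with probability at most $n^{-\delta(F)-c}$ holds whp for all closed induced copies of~$F$.

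Put $\rho=1/\log L$, and call a slot \emph{normal} if $|k_s-\nu_s|\le\rho\nu_s$. By \eqref{eq:ch}, the probability of the contrary is $O(e^{-c\rho^2\lambda})$, which is smaller than any power of~$L$. A cascade is \emph{regular} if, for every ungrounded block $B$ and every embedding of $H[A_B^-]$, the corresponding slot for $B$ is normal. Apply Lemma~\ref{lem:transfer} with $F=\emptyset$, using $\rho/2$ for~$\rho$. It shows that whp the cascades of all bounded closed sets are regular, since passing to such a set changes these $k_s$ by only~$O(1)$.

Define $g$ and $Y$ in a cascade by counting embeddings, as before. In a regular cascade, fresh embeddings account for $g$ up to an error $O(1/\Phi)$. For a site $\tau=\tau(B,\psi)$ with $\psi:J\to F$, and any numbers $z_s$, we have
\begin{equation}\label{eq:site}
\lambda^{-|A_B^-\setminus J|}\sum_\chi z_{s(\chi)}/\nu_{s(\chi)}=\nu_\tau^{-1}\sum_{s\in\tau}z_s .
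\end{equation}
Here $\chi$ runs over the extensions of $\psi$ that map the blocks of $A_B^-\setminus J$ to children, and $s(\chi)$ is the resulting slot for~$B$. Indeed, each $s\in\tau$ arises $\aut(\tau)/\aut(s)$ times. In particular, $\hat\nu_\tau=(1+O(\rho))\nu_\tau$ for every site of a regular cascade.

\subsection{The $0$-statement}
\begin{lemma}\label{lem:exist}
Fix $F\supseteq R$ and $\eta>0$. Suppose that $h_\tau\ge-1$ satisfy \eqref{eq:feas} with $(1-\eta)\delta(T)L$ on the right. Let $\mathbb Q$ be the law of the cascade in which each slot $s$ of a site $\tau$ has mean $(1+h_\tau)\nu_s$. If $\mathbb Q(\cA)\to1$, then whp $\Gnp$ has a closed induced copy of $F$ whose cascade lies in~$\cA$.
\end{lemma}
\begin{proof}
All subsets of $F$ have $\delta\ge0$. So the union $T_0$ of those with $\delta=0$ has $\delta(T_0)=0$, and $h_\tau=0$ if $\partial\tau\subseteq T_0$. Call a site \emph{tilted} if $h_\tau\ne0$. A copy of an ungrounded primal set has $\delta\le0$, so the lower blocks of a site are attached to $F$ only within~$T_0$. Hence their slots are not tilted. Moreover, for a tilted site the nonempty set $\partial\tau\setminus T_0$ lies in the base of each $s\in\tau$.

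The density of $\mathbb Q$ is $\Lambda=\prod_\tau\Lambda_\tau$, where $\Lambda_\tau=\prod_{s\in\tau}(1+h_\tau)^{k_s}e^{-h_\tau\nu_s}$. Under $\mathbb Q$ the cascade is whp regular. Given its lower slots, $\log\Lambda_\tau$ then has mean $\hat\nu_\tau\varphi(h_\tau)$ and variance $O(L\log L)$. We may therefore shrink $\cA$ so that on it all $k_s\le M$ and
\begin{equation}\label{eq:Lam}
\log\Lambda_\tau\le\nu_\tau\varphi(h_\tau)+o(L)\qquad\text{for all }\tau .
\end{equation}
Let $\Sigma$ be the sum of $\Lambda$ over all labelled closed induced copies of $F$ with cascade in~$\cA$. By Lemma~\ref{lem:transfer}, $\E\Sigma\sim\bar\Sigma:=n^{|V(F)|}p^{e(F)}\ge1$. Since $\Sigma\le n^a$ for a constant~$a$, we also have $\E\Sigma\one_{\cG_a}\sim\bar\Sigma$. It remains to show that $\E\Sigma^2\one_{\cG_a}\le(1+o(1))\bar\Sigma^2$.

Consider two such copies $F_1,F_2$. Let $T=F_1\cap F_2$, and identify $F$ with~$F_1$. Let $F^*$ be a closure of $F_1\cup F_2$. There are boundedly many possibilities for $(F^*,F_1,F_2)$ up to isomorphism, and
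\begin{equation}\label{eq:sub}
\delta(F^*)\le\delta(F_1\cup F_2)\le2\delta(F)-\delta(T).
\end{equation}
By Lemma~\ref{lem:struct}, the slots of the sites of $F_1$ and $F_2$ are slots in the cascade of~$F^*$. They have the same children there, except for those lying inside~$F^*$.

Suppose that a slot belongs both to a tilted site $\tau$ of $F_1$ and to a site of~$F_2$. A vertex of $\partial\tau\setminus T_0$ lies in its base. So it lies in $F_2$, or else in a lower block of the site of $F_2$, and hence in a set $S$ with $|S|\le v$ and $\delta(S)\le0$. The latter is impossible: as $F_1$ is closed, submodularity gives $\delta(S\cap F_1)\le0$, that is, $S\cap F_1\subseteq T_0$. Thus $\partial\tau\subseteq T\cup T_0$.

Since $\delta(T\cup T_0)\le\delta(T)$, by \eqref{eq:Lam} the factors $\Lambda_\tau$ of $F_1$ with $\partial\tau\subseteq T\cup T_0$ have product at most $n^{(1-\eta)\delta(T)+o(1)}$. The remaining nontrivial factors of the two copies involve distinct slots. Children inside $F^*$ contribute a factor at most $L^{O(1)}$ to them. Without these children, their product has mean $1$ in the Poisson cascade over $F^*$, because the factor assigned to a slot is determined by its ancestors. By Lemma~\ref{lem:transfer}, this isomorphism class of pairs contributes at most
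\[
\bar\Sigma^2\,n^{\delta(F^*)-2\delta(F)+(1-\eta)\delta(T)+o(1)} .
\]
By \eqref{eq:sub} this is $o(\bar\Sigma^2)$, unless $\delta(F^*)=2\delta(F)$.

In that remaining case $\delta(T)=0$ and $F^*=F_1\cup F_2$, with no edge between $F_1\setminus T$ and $F_2\setminus T$. So no tilted site was set aside. A child of a tilted slot of $F_1$ has a neighbour in $F_1\setminus T_0\subseteq F_1\setminus T$, so it cannot lie in~$F^*$, and likewise for~$F_2$. The contribution is thus at most $(1+o(1))\bar\Sigma^2\lambda^{-|T|}$. Only $T=\emptyset$ matters, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:0}]
Take an optimal template and multiply $h$ by $1-\eta'$. By \eqref{eq:phi}, Lemma~\ref{lem:exist} applies, and the value drops by a factor no smaller than $(1-\eta')^v$. Under $\mathbb Q$, whp every $k_s$ is within a factor $1\pm\rho$ of its mean. Consider $\psi:J\to F$ with $J\ne\emptyset$. The number of embeddings of $W$ that extend $\psi$ and otherwise use children is then at least
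\[
(1-O(\rho))\lambda^{v-|J|}\prod_{B\text{ exposed over }J}(1+h_{\tau(B,\psi)}).
\]

For the fresh embeddings we need more precision. Condition on the slots whose types have $\partial\tau=\emptyset$. These are used by the ungrounded blocks, and never by grounded ones. The $j$-th factorial moment of a Poisson variable is the $j$-th power of its mean. So the conditional mean of the number of fresh embeddings is at least
\[
(g-O(1/\Phi))\,\lambda^v\prod_{B\in\cB_0}(1+h_{\tau(B)}).
\]
For the same reason, pairs of embeddings with no common grounded child contribute exactly the squared mean to the second moment. Any other pair shares a grounded primal set, so the relative variance is $O(\lambda^{-b})$. Note that $\lambda^{-b/2}\log L$ is both $o(1)$ and $o(\Theta)$. By Chebyshev's inequality and $g=1+O(\rho)$, we get $Y/\lambda^v-g\ge V(F,h)-o(\Theta_*)$ whp under~$\mathbb Q$. Lemma~\ref{lem:exist}, with $\eta'$ small, gives the first claim.

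If $\Theta\to0$, take $F=R$ edgeless, and let $h$ be $-(1-\eta')$ times a maximizer in \eqref{eq:quad}. Then $h\to0$, so $\varphi(h_\tau)\sim h_\tau^2/2$ and Lemma~\ref{lem:exist} applies. All embeddings are now fresh, and only the blocks in $\cB_0$ use tilted slots. The same computation gives $Y/\lambda^v-g=\sum_{B\in\cB_0}h_{\tau(B)}+o(\Theta_*)$ whp under~$\mathbb Q$.
\end{proof}

\subsection{The $1$-statement}
We compare the cascade with a clipped version in which every slot is normal. The clipped count is almost linear. The correction is dominated by boundedly many heavy places, which we shall absorb into~$F$.

Let $k_s^0$ be the integer in $[(1-\rho)\nu_s,(1+\rho)\nu_s]$ nearest to~$k_s$, and let $d_s=k_s-k^0_s$. For a type $\tau$ put
\[
\ell_\tau=\nu_\tau^{-1}\sum_{s\in\tau}(k_s^0-\nu_s),\qquad \tilde h_\tau=|\ell_\tau|+\nu_\tau^{-1}\sum_{s\in\tau}|d_s| .
\]
If $R\subseteq V(F)$, let $\Omega(U)$ be the set of embeddings of $U$ in the cascade. For an embedding $\psi$ defined on $A_B^-$, put $a_B(\psi)=|d_s|/\nu_s$, where $s$ is the slot for $B$ with base $\psi(N(B))$. For a nonempty antichain $\cB$ of grounded blocks, with $I=\bigcup_{B\in\cB}A_B^-$, put
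\[
D(\cB)=\lambda^{-|I|}\sum_{\psi\in\Omega(I)}\prod_{B\in\cB}a_B(\psi).
\]
Define $D^-(\cB)$ in the same way, with $\max(-d_s,0)$ in place of~$|d_s|$.

\begin{lemma}\label{lem:ideal}
Consider the Poisson cascade over a fixed graph~$F$.
\begin{enumerate}
\item[(a)] With probability $1-O(n^{-r-1})$, we have $\sum_{s:\,d_s\ne0}\nu_s\varphi(|k_s/\nu_s-1|)\le CL$, where $C$ does not depend on~$F$.
\item[(b)] Fix $0\le a\le r$ and $0<\eta<1$. With probability $1-O(n^{-a-\eta})$, we have $\sum_\tau\nu_\tau\varphi(\tilde h_\tau)\le(a+3\eta)L$. Here the sum is over the types with at most $v$ new vertices and $\hat\nu_\tau\le(1+\sqrt\rho)\nu_\tau$.
\item[(c)] Let $R\subseteq V(F)$. With probability $1-O(n^{-r-1})$, if the cascade is regular then
\[
Y/\lambda^v-g=\sum_{B\in\cB_0}\ell_{\tau(B)}+\mathrm{Err}+o(\Theta_*),
\]
where $-(1+o(1))\sum_\cB D^-(\cB)\le\mathrm{Err}\le(1+o(1))\sum_\cB D(\cB)$.
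\end{enumerate}
\end{lemma}
\begin{proof}
Give every slot $M$ potential children, and sample $k_s$ independently for all the resulting $L^{O(1)}$ potential slots. The first $k_s$ children of $s$ are kept. With probability $1-n^{-\omega(1)}$, all $k_s\le M$.

(a) A nonzero summand is at least $c\rho^2\lambda$. By \eqref{eq:ch}, the exponential of half a summand has mean $1+O(e^{-c\rho^2\lambda})$. So the exponential of half the sum has mean at most~$2$, and Markov's inequality applies.

(b) On the event in (a), at most $CL/(\rho^2\lambda)$ slots are not normal. There are thus only $n^{o(1)}$ choices for these slots, the signs of their $d_s$, and the signs of the~$\ell_\tau$. Each choice gives signs $\epsilon_s$ with $\nu_\tau\tilde h_\tau\le\sum_{s\in\tau}\epsilon_s(k_s-\nu_s)$. Exposing the rounds in order and using \eqref{eq:ch}, we get for all $u_\tau\ge0$
\[
\E\exp\sum_\tau\Bigl(u_\tau\sum_{s\in\tau}\epsilon_s(k_s-\nu_s)-\hat\nu_\tau(e^{u_\tau}-1-u_\tau)\Bigr)\le1 .
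\]
Take $u_\tau=\log(1+z_\tau)$, and note that $z-\log(1+z)\le\varphi(z)$. Consider the event that $\tilde h_\tau\ge z_\tau$ and $\hat\nu_\tau\le(1+\sqrt\rho)\nu_\tau$ for all $\tau$ with $z_\tau>0$. Jointly with (a), it has probability at most $n^{o(1)}\exp(-(1-\sqrt\rho)\sum_\tau\nu_\tau\varphi(z_\tau))$. Now let the numbers $\nu_\tau\varphi(z_\tau)/L$ run through a finite, sufficiently fine grid.

(c) The \emph{clipped cascade} keeps the first $k_s^0$ children of each slot. For the $i$-th child of $s$, write $\one_{\{i\le k_s\}}$ as $\one_{\{i\le k_s^0\}}$ plus a correction in $\{0,\pm1\}$. Expand the product of these indicators over the blocks of an embedding. Group the terms by the antichain $\cB$ of maximal blocks that carry a correction. The blocks below $\cB$ recover their true indicators, so by regularity $\cB$ consists of grounded blocks. Every block that is neither in nor below $\cB$ has at most $(1+O(\rho))\lambda^{|B|}$ choices. Hence $Y$ differs from the clipped count by at most $(1+o(1))\lambda^v\sum_\cB D(\cB)$. Applying this to the numbers $\min(k_s,k_s^0)$ gives the lower bound with~$D^-$.

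In the clipped cascade there are $O(\lambda^v/\Phi)$ embeddings that are not fresh. Let $Y^0$ count the fresh ones, and let $g^0$ be the fresh part of~$g$. It remains to bound
\[
Z=Y^0/\lambda^v-g^0-\sum_{B\in\cB_0}\ell_{\tau(B)},
\]
computed in the clipped cascade. Condition on the slots whose types have $\partial\tau=\emptyset$. If the other slots were not clipped, $Z$ would have conditional mean $0$, by the Poisson factorial moments. Clipping changes this mean by less than any power of~$L$.

Increase one of the other $k_s^0$ by one. The new child can play the role of a grounded block $B$ in $O(1)$ embeddings of~$A_B$. Each of these raises $Y^0/\lambda^v$ by $(1+O(\rho))\lambda^{-|A_B|}$. If $B\in\cB_0$, the main term is cancelled exactly by the change in $\ell_{\tau(B)}$. If $B\notin\cB_0$, then $|A_B|\ge b+1$. Only $O(\lambda^{|A_B^-|})$ slots can ever serve for~$B$. So $Z$ has coordinatewise Lipschitz constants $c_s$ with
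\[
\sum_sc_s^2\nu_s=O(\rho^2\lambda^{-b}+\lambda^{-b-1})=O(\rho^2\lambda^{-b}).
\]
By \eqref{eq:ch}, $k_s^0$ is sub-Gaussian with variance proxy $O(\nu_s)$. The Doob martingale of $Z$ therefore has sub-Gaussian increments with proxies $O(c_s^2\nu_s)$. It follows that $|Z|=O(\rho\sqrt{L/\lambda^b})=o(\Theta)$ with probability $1-O(n^{-r-1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Whp $\cG_0$ holds and the cascades of all bounded closed sets are regular. By Lemma~\ref{lem:transfer}, whp they also satisfy Lemma~\ref{lem:ideal} whenever the closed set $F$ has $\delta(F)\le r$, with $a=\delta(F)$ in part~(b). We assume all this, and fix a root $\xx$, which we identify with~$R$. In Steps 1--3 the constants $C$ do not depend on $F$ or~$\eta$.

\smallskip\noindent\emph{Step 1: norm estimates.}
Let $F\supseteq R$ be such a closed set. Let $B$ be a grounded block, let $J\subseteq A_B^-$ be primal, and put $q=|A_B\setminus J|$. For $\psi\in\Omega(J)$ put
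\[
f(\psi)=f_{B,J}(\psi)=\lambda^{-|A_B^-\setminus J|}\sum_\chi a_B(\chi),
\]
summing over the $\chi\in\Omega(A_B^-)$ that extend~$\psi$. Norms refer to counting measure. Lemma~\ref{lem:ideal}(a) gives $\sum_s|d_s|\le CL/\rho$. So by \eqref{eq:rigid},
\begin{equation}\label{eq:l1}
\|f\|_1\le CL\lambda^{-q}\log L .
\end{equation}
Now suppose that $B$ is exposed over~$J$. By regularity each $\psi$ has at most $2\lambda^{|A_B^-\setminus J|}$ extensions~$\chi$. Jensen's inequality, \eqref{eq:rigid} and Lemma~\ref{lem:ideal}(a) give
\begin{equation}\label{eq:jen}
\sum_\psi\lambda^q\varphi(f(\psi)/2)\le CL .
\end{equation}
Put $\gamma=f/t(\lambda^q)$. By \eqref{eq:phi}, it follows that $\|\gamma\|_2\le C$.

Let $\kappa=1/(4v)$, and call the exposed pair $(B,J)$ \emph{small} if $\lambda^q\le L\lambda^{-\kappa}$. Then $t(\lambda^q)\ge c\lambda^\kappa/\log L$. For a small pair, call $\psi$ \emph{heavy} if it has at least $\eta\lambda^qt(\lambda^q)$ extensions to $A_B$ in~$\Gnp$, and \emph{light} otherwise. This notion does not depend on~$F$. The number of these extensions is $\lambda^q(f(\psi)+O(1))$. So $\gamma\ge\eta/2$ on heavy embeddings, and $\gamma\le2\eta$ on light ones. We claim that
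\begin{equation}\label{eq:light}
\sum_{\psi\text{ light}}\gamma(\psi)^2\le C\eta .
\end{equation}
The terms with $f\le\lambda^{\kappa/2}$ contribute $o(1)$, since $\|\gamma\|_1\le C\log^2L$ by \eqref{eq:t} and \eqref{eq:l1}. The other terms have $\varphi(f/2)\ge cf\log L$. By \eqref{eq:jen} their values of $\gamma$ sum to at most~$C$, which proves \eqref{eq:light}.

\smallskip\noindent\emph{Step 2: the core.}
Apply Step~1 to a closure of~$R$. Since $\|\gamma\|_2\le C$, there are at most $C/\eta^2$ heavy embeddings in total. From now on, let $F$ be a closure of the union of $R$ and all their images. Its size is at most some $K=K(\eta)$. Adding the image of a primal set does not increase $\delta$, so $\delta(F)\le r$.

\smallskip\noindent\emph{Step 3: terms outside the core.}
Fix an antichain~$\cB$. Let $J$ be the union of the sets $A_B\cap A_{B'}$ over distinct $B,B'\in\cB$. Put $q_B=|A_B\setminus J|$ and $f_B=f_{B,J\cap A_B}$. The sets $A_B\setminus J$ are disjoint, so
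\begin{equation}\label{eq:fin}
D(\cB)\le\lambda^{-|J|}\sum_{\psi\in\Omega(J)}\prod_{B\in\cB}f_B(\psi|_{J\cap A_B})\le\lambda^{-|J|}\prod_{B\in\cB}\|f_B\|_2 .
\end{equation}
The second step is Finner's inequality. It follows by summing out the vertices of $J$ one at a time with the Cauchy--Schwarz inequality, since each of them lies in at least two sets~$A_B$. We distinguish three cases.

First suppose that some $B\in\cB$ is not exposed over~$J$. For each $B\in\cB$ choose a minimal grounded block $B^*$ in $A_B\setminus J$. It is exposed over~$J$. Also $q_B^*=|A_{B^*}\setminus J|\le q_B$, with strict inequality at least once. By \eqref{eq:t} and \eqref{eq:l1}, $\|f_B\|_2\le C\lambda^{q_B^*-q_B}t(\lambda^{q_B^*})\log^2L$. Hence $D(\cB)=o(\Theta)$.

In the other two cases all $B\in\cB$ are exposed over~$J$, and \eqref{eq:fin} gives $D(\cB)\le C\,\Theta(J,\cB)$. Call $B$ small if $(B,J\cap A_B)$ is small. By \eqref{eq:t}, every other $B\in\cB$ satisfies
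\[
t(\lambda^{q_B})\le C\lambda^{\kappa/2}\sqrt{L/\lambda^{q_B}}\le C\lambda^\kappa .
\]

Suppose that some block of $J$ lies below no small~$B$. If there are small blocks, retain only them, and only the part of $J$ below them. This shows that $\Theta(J,\cB)\le C\lambda^{\kappa v-1}\Theta$. If there are none, then $|J|\ge1$ and $|J|+q_B\ge b$ give $\Theta(J,\cB)\le C\lambda^{\kappa v-1/2}\sqrt{L/\lambda^b}$. Either way $D(\cB)=o(\Theta)$.

Finally, suppose that every block of $J$ lies below a small~$B$. If $\psi(J)\not\subseteq F$, then the restriction of $\psi$ to $J\cap A_B$ is light for some small~$B$. By \eqref{eq:light} and Finner's inequality, these $\psi$ contribute at most $C\sqrt\eta\,\Theta$.

\smallskip\noindent\emph{Step 4: terms inside the core.}
In the remaining terms of $\sum_\cB D(\cB)$, the set $J$ is mapped into $F$ and all $B\in\cB$ are exposed over~$J$. Group them by the primal set $J'\supseteq J$ of all vertices mapped into $F$, and by the embedding $\psi:J'\to F$. The blocks of $\cB$ are exposed over~$J'$. By \eqref{eq:site}, such a group contributes at most
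\[
\lambda^{-|J'|}\prod_{B\in\cB}\Bigl(\nu_\tau^{-1}\sum_{s\in\tau}|d_s|\Bigr)_{\tau=\tau(B,\psi)} .
\]
Compare this with the expansion of the product in \eqref{eq:val}. Lemma~\ref{lem:ideal}(c) yields
\begin{equation}\label{eq:almost}
|Y_\xx/\lambda^v-g|\le(1+o(1))V(F,\tilde h)+C\sqrt\eta\,\Theta+o(\Theta_*).
\end{equation}

We next check that $\tilde h$ almost satisfies \eqref{eq:feas}. Given $T\subseteq F$, choose a maximal minimizer $T'$ of $\delta$ among the sets between $T$ and~$F$. For $|S|\le s_0$, submodularity and the closedness of $F$ give
\[
\delta(T'\cup S)\ge\delta(T'\cup(S\cap F))\ge\delta(T'),
\]
and the last inequality is strict if $S$ meets $F\setminus T'$. So $T'$ is closed, and no child in its cascade meets~$F$. The sites with $\partial\tau\subseteq T$ therefore have the same slots and children in both cascades. Since $\delta(T')\le\min\{\delta(T),r\}$, Lemma~\ref{lem:ideal}(b) for $T'$, with arbitrarily small error parameter, gives
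\begin{equation}\label{eq:near}
\sum_{\partial\tau\subseteq T}\nu_\tau\varphi(\tilde h_\tau)\le(\delta(T)+o(1))L .
\end{equation}
Thus all $\tilde h_\tau=O(t(\nu_\tau))$, and $\tilde h_\tau=o(t(\nu_\tau))$ if $\partial\tau$ lies in a set with $\delta=0$. Set the latter values to $0$ and multiply the others by a suitable $1-o(1)$. This produces a template and changes the value by $o(\Theta)$. Hence $V(F,\tilde h)\le\Psi_K/\mu+o(\Theta)$. As $\eta$ is arbitrary, \eqref{eq:almost} proves the first claim.

\smallskip\noindent\emph{Step 5: the minimum.}
Suppose that $\Theta\to0$, and repeat Step~3 for~$D^-$. Since $-d_s\le\nu_s$, exposed pairs now have $f\le2$. Small pairs therefore have $\|\gamma\|_2=o(1)$, and $D^-(\cB)=o(\Theta)$ whenever $J\ne\emptyset$. If $J=\emptyset$, only $\cB\subseteq\cB_0$ matters, and $D^-(\cB)=O(\Theta^2)$ when $|\cB|\ge2$. If $\cB=\{B\}$, the embeddings that are not fresh contribute $O(1/\Phi)$. So by Lemma~\ref{lem:ideal}(c) and \eqref{eq:site},
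\[
Y_\xx/\lambda^v-g\ge-\sum_{B\in\cB_0}\tilde h_{\tau(B)}-o(\Theta_*).
\]
These $\tilde h_\tau$ are $O(\Theta)=o(1)$, so $\varphi(\tilde h_\tau)\sim\tilde h_\tau^2/2$. Now \eqref{eq:near} for $T\subseteq R$, together with \eqref{eq:quad}, proves the second claim.
\end{proof}

\section{Consequences (Corollary~\ref{cor:thr}, Theorem~\ref{thm:sb} and Proposition~\ref{prop:ex})}\label{s:further}
\begin{proof}[Proof of Corollary~\ref{cor:thr}]
We have $\sigma\le\sigma_\emptyset+O(\Pg/\sqrt L)$ and $\Pg\le\Psi+o(\Psi+\sigma)$. In case~(i), therefore, $\sigma=o(\Psi)$, and \eqref{eq:Delta} gives $\Delta/\Psi\to1$ in probability. In case~(ii) the error in \eqref{eq:Delta} is $o_p(\sigma_\emptyset)$, and the claim follows from the continuity of the normal distribution.

For the last statement we may assume, by monotonicity, that $\lambda^b=\sqrt L$. Take $F=R$ edgeless, choose $B\in\cB_0$ with $|A_B|=b$, and put $h_{\tau(B)}=-1$ and all other $h_\tau=0$. Then $\nu_\tau\varphi(-1)\le\sqrt L$, so Lemma~\ref{lem:exist} applies. Under $\mathbb Q$ there is no embedding of~$A_B$.
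\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sb}]
By \eqref{eq:SW} we may assume that $\eps^2\mu\asymp L$, so that $cL\le\mu\le n^{3\alpha}$. For small $\alpha$, strict balancedness gives $\mu_E\ge n^c\mu$ for all $E\ne E(H)$. Hence $\Phi\asymp\mu$. Also $\sigma_S^2\sim\mu$ when $S$ is the set of non-isolated root vertices, while all other $\sigma_S^2$ are $O(n^{-c}\mu)$. So $\Pg\sim\sqrt{2r'\mu L}$.

There is a single block and a single site~$\tau$, with $\nu_\tau\sim\mu$ and $|\partial\tau|=r'$. The value of a template is $h_\tau$, and the edgeless graph $F=R$ is optimal. In both ranges, therefore, $\mu\varphi(\Psi/\mu)\sim r'L$. Now apply Corollary~\ref{cor:thr}(i) and \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Here $m=2$ and $\lambda=L^{2/5+o(1)}$. The blocks are the three non-root vertices of the $K_4$ and each of the two further vertices. All are grounded. For an edge $e$ of $F$ that avoids the root, let $j_e$ count the copies of $K_4$ in $F$ through $e$ and the root. If $j_e\ge1$, there is a site $e$ with $\nu_e=\lambda$, for a common neighbour of its ends. Every template of bounded size has value
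\[
2\lambda^{-3}\sum_ej_eh_e^2+o(1).
\]
Only those $h_e\ge L^{3/5}/\log^2L$ matter, and they satisfy $\varphi(h_e)\sim\frac35h_e\log L$.

Let $j=\max_ej_e\ge1$. The union of all copies of $K_4$ through the root has $\delta\le(3-j)/2$, so $j\le3$ and the relevant values satisfy $\lambda\sum_eh_e\le(\frac53\cdot\frac{3-j}2+o(1))L/\log L$. Since $j(3-j)^2/4\le1$, the value is at most $2(\frac53)^2/a+o(1)$. This is attained with $F=K_4$ and one tilted edge. Finally $\sigma=o(\mu)$ and $\Pg=o(\mu)$, so \eqref{eq:Delta} applies.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:main} reduces the concentration threshold to a finite-dimensional optimization. We have not solved this optimization in closed form for general~$H$, and our bound on the size $K$ of a nearly optimal template is crude. We have also not treated $p\to1$, except in Theorem~\ref{thm:sb}.

Formula \eqref{eq:max} gives the asymptotics asked for in~\cite[Problem~2]{SW} when $\Phi\ge(\log n)^{\Omega(1)}$, but not when $\Phi=(\log n)^{o(1)}$. If some primal set is grounded, concentration has already failed in that range, and the results for paths in~\cite{AGSW} show that new mechanisms then govern the maximum.

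\end{document}
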